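# Short proofs for $q$-peak and $q$-descent polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaetz and Gao gave a signed formula for the inversion enumerator of permutations with a given peak set, and proved that this enumerator is palindromic. We derive the formula from one telescoping sum. Independently, we derive palindromicity from one involution, without evaluating any generating function. We also prove their strong $q$-log-concavity theorem for $q$-descent polynomials by a direct injection. The same method proves the conjecture left open in their paper.

## 1. Introduction

For $\pi\in\mathfrak S_n$, let $\ell(\pi)$ be the number of inversions, and put
$$\operatorname{Des}\pi=\{i:\pi_i>\pi_{i+1}\},\qquad \operatorname{Peak}\pi=\{i:1<i<n,\ \pi_{i-1}<\pi_i>\pi_{i+1}\}.$$
Let $P_S(n,q)$ and $D_S(n,q)$ be the sums of $q^{\ell(\pi)}$ over the $\pi\in\mathfrak S_n$ with peak set $S$ and with descent set $S$, respectively. Write ${n\brack k}$ for the $q$-binomial coefficient, and $(-q;q)_k=(1+q)\cdots(1+q^k)$. Let $\chi(\cdot)$ be $1$ if its argument is true and $0$ otherwise.

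### The theorems

A set $S=\{s_1<\dots<s_r\}$ is *$n$-admissible* if it is the peak set of some $\pi\in\mathfrak S_n$. Put $s_0=0$. A set $T$ is *$S$-compatible* if it is formed by choosing at most one integer from each open interval $(s_{i-1},s_i)$, and exactly one whenever $s_i-s_{i-1}$ is odd. For $t\in T$, let $t^+$ be the least element of $S$ above $t$, and set
$$\varepsilon(S,T)=(-1)^{|S|+\sum_{t\in T}(t^+-t)}.$$

**Theorem 1** (Gaetz–Gao [5, Corollary 10 and Theorem 8]). *Let $S$ be $n$-admissible.*

*(a) $P_S(n,q)$ is palindromic in degree $\binom n2$; that is, $P_S(n,q)=q^{\binom n2}P_S(n,1/q)$.*

*(b) Summing over the $S$-compatible sets $T=\{t_1<\dots<t_h\}$, with $t_0=0$ and $t_{h+1}=n$,*
$$P_S(n,q)=\sum_T\varepsilon(S,T)\prod_{i=1}^{h+1}{t_i\brack t_{i-1}}(-q;q)_{t_i-t_{i-1}-1}.$$

Part (a) had been conjectured by Diaz-Lopez, Harris and Insko. We regard Theorem 1 as the main theorem of [5], but we also reprove that paper's theorems on descents.

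For these, let $S$ be a nonempty finite set of positive integers, let $m=\max S$, and let $A(S;n)=\{\pi\in\mathfrak S_n:\operatorname{Des}\pi=S\}$. Put $a_0=b_0=0$ and, for $1\le k\le m$,
$$a_k=\sum_{\substack{\pi\in A(S;m+k)\\ \{m+1,\dots,m+k\}\subseteq\{\pi_1,\dots,\pi_m\}}}q^{\ell(\pi)},\qquad b_k=\sum_{\substack{\pi\in A(S;m+1)\\ \pi_{m+1}=k}}q^{\ell(\pi)}.$$
A sequence $c_0,\dots,c_m$ of polynomials with nonnegative coefficients is *strongly $q$-log-concave* if $c_ic_j-c_{i-1}c_{j+1}$ has nonnegative coefficients for all $1\le i\le j<m$. Such a sequence has no internal zeros, since $c_{i-1}c_{j+1}\ne0$ forces $c_i\neq0$.

**Theorem 2** (Gaetz–Gao [5, Theorems 5 and 6]). *For $n>m$,*
$$D_S(n,q)=\sum_{k=0}^m b_k{n-k\brack m-k+1}=\sum_{k=0}^m a_k{n-m\brack k},$$
*and the sequence $(b_k)$ is strongly $q$-log-concave.*

**Theorem 3** (conjectured in [5, Conjecture 7]). *The sequence $(a_k)$ is strongly $q$-log-concave.*

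### Previous proofs and what is new

The only earlier proofs of Theorems 1 and 2 that I know are in [5], except that Lee, Lesnevich and Precup [7] have generalized the $b$-expansion. At $q=1$, the $a$-expansion is due to Diaz-Lopez, Harris, Insko, Omar and Sagan [4]. The $b$-expansion and the log-concavity of both sequences at $q=1$ are due to Bencs [1].

- **Theorem 1(b).** The proof in [5] establishes a $q$-analog of the three-term recurrence of Billey, Burdzy and Sagan [2]. It unrolls the recurrence into a tree, classifies the branches, and tracks their cancellation with an auxiliary variable. We replace all of this by the telescoping identity (2). We also get more: the underlying identity (3) holds for each permutation separately, so it can be summed against any weight.
- **Theorem 1(a).** In [5] this is deduced from (b). It is proved again by inclusion–exclusion and a product formula involving $q$-multinomial coefficients and enumerators of alternating permutations. Our proof needs no recurrence, product formula or $q$-binomial coefficient.
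- **Theorem 2.** The log-concavity proof in [5] is an induction resting on a convolution theorem, which in turn uses the Cauchy–Binet formula. We exchange the tails of two sequences once.
- **Theorem 3.** To my knowledge this result is new.

Several ingredients are borrowed. Cutting a permutation just before a prescribed peak comes from [2], and reversal is applied to alternating blocks in [5]. The sets $U_T$ below, and their triangular relation to peak classes, are familiar from the theory of the peak algebra [9, 11]. Exchanging tails is the Lindström–Gessel–Viennot method [6], and Butler [3] composed two such exchanges to treat $q$-binomial coefficients. Liang and Sagan [8] applied inversion codes to descent polynomials.

We use only the following textbook facts [10, Chapter 1], together with the inversion code recalled in Section 3. The polynomial ${a+b\brack a}$ enumerates both

- the splittings of an ordered $(a+b)$-set into an $a$-set $A$ and a $b$-set $B$, by the number of pairs $(x,y)\in A\times B$ with $x>y$; and
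- the weakly decreasing sequences of $a$ integers in $[0,b]$, by their sum.

## 2. Proof of Theorem 1

A peak set never contains $1$, and never contains two consecutive integers.

Given $T\subseteq\{1,\dots,n-1\}$, cut each $\pi\in\mathfrak S_n$ into blocks after the positions in $T$. Let $U_T$ be the set of permutations in which no block, read as a word by itself, has a peak. Equivalently, all peaks are next to cuts:
$$U_T=\{\pi\in\mathfrak S_n:\operatorname{Peak}\pi\subseteq T\cup(T+1)\}.\tag{1}$$
The two proofs below are independent of each other.

### Proof of (a)

Given $\pi\in U_T$, replace every entry $v$ by $n+1-v$. Then rearrange each block so that its relative order is that of the original block read backwards. For example, $41|325\mapsto25|413$.

The reverse of a word without peaks has no peaks, so this is an involution of $U_T$. It exchanges the numbers of inversions and non-inversions, both within each block and between any two blocks. Hence $\sum_{\pi\in U_T}q^{\ell(\pi)}$ is palindromic in degree $\binom n2$.

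Now take $T=\{s-1:s\in S\}$. By (1), $\pi\in U_T$ if and only if every peak of $\pi$ lies in a pair $\{s-1,s\}$ with $s\in S$. Each pair holds at most one peak. Therefore
$$\sum_{\pi\in U_T}q^{\ell(\pi)}=P_S(n,q)+\sum_{S'}P_{S'}(n,q),$$
where $S'$ runs over the admissible sets other than $S$ obtained from $S$ by deleting elements or lowering them by one. Each $S'$ has a smaller sum of elements than $S$, so (a) follows by induction on this sum. (For $S=\varnothing$ there is no $S'$.) ∎

### Proof of (b)

Fix $\pi\in\mathfrak S_n$ and put $X=\operatorname{Peak}\pi$. Let $(a,b]=(s_{i-1},s_i]$ and $Y=X\cap(a,b]$. Admissibility gives $b-a\ge2$. Since peaks are never adjacent,
$$\chi(Y\subseteq\{t,t+1\})=\chi(Y=\varnothing)+\chi(Y=\{t\})+\chi(Y=\{t+1\}).$$
The alternating sum of these equations over $a<t<b$ telescopes to
$$\begin{aligned}&\sum_{a<t<b}(-1)^{b-1-t}\chi(Y\subseteq\{t,t+1\})-\chi(b-a\text{ even})\,\chi(Y=\varnothing)\\&\qquad=\chi(Y=\{b\})+(-1)^{b-a}\chi(Y=\{a+1\}).\end{aligned}\tag{2}$$
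Multiply the equations (2) for $i=1,\dots,r$, and multiply the result by $\chi(X\cap(s_r,n]=\varnothing)$. We claim that this gives
$$\sum_{T\ S\text{-compatible}}\varepsilon(S,T)\,\chi(\pi\in U_T)=\chi(\operatorname{Peak}\pi=S).\tag{3}$$

*Left side.* A term of the expanded product chooses, in each interval, either one $t$, with sign $-(-1)^{t^+-t}$, or no $t$, with sign $-1$. The second choice is available only if $b-a$ is even. So the terms are indexed by the $S$-compatible sets $T$, and their signs are $\varepsilon(S,T)$. As $\{t,t+1\}\subseteq(a,b]$, the indicators multiply to $\chi(X\subseteq T\cup(T+1))=\chi(\pi\in U_T)$.

*Right side.* If $X=S$, the product is $1$. Conversely, suppose it is nonzero. Then $X$ consists of exactly one element of each $(s_{i-1},s_i]$, equal to $s_{i-1}+1$ or $s_i$. Since $1\notin X$, the first element is $s_1$. Then $s_1+1\notin X$, so the second is $s_2$, and so on. Thus $X=S$, which proves (3).

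Multiply (3) by $q^{\ell(\pi)}$ and sum over $\pi$. This gives (b), because
$$\sum_{\pi\in U_T}q^{\ell(\pi)}=\prod_{i=1}^{h+1}{t_i\brack t_{i-1}}(-q;q)_{t_i-t_{i-1}-1}.$$
Indeed, splitting the values of the first $i$ blocks between the first $i-1$ blocks and block $i$ contributes ${t_i\brack t_{i-1}}$. A permutation of $\{1,\dots,k\}$ without peaks is built by placing $2,\dots,k$ in turn at the left or right end. The letter $j$ creates $j-1$ or $0$ inversions, so ordering a block of size $k$ contributes $(-q;q)_{k-1}$. ∎

## 3. Proof of Theorem 2

The *code* of $\pi\in\mathfrak S_n$ is the sequence $e$ with $e_t=\#\{s<t:\pi_s>\pi_t\}$. Taking codes is a bijection from $\mathfrak S_n$ onto the integer sequences $(e_1,\dots,e_n)$ with $0\le e_t<t$. Writing $|e|$ for the sum of the entries, we have
$$\ell(\pi)=|e|,\qquad \pi_n=n-e_n,\qquad t\in\operatorname{Des}\pi\iff e_t<e_{t+1}.$$
For the last statement: if $\pi_t>\pi_{t+1}$, then $e_{t+1}$ counts $\pi_t$ and every entry that $e_t$ counts. Otherwise $e_t$ counts every entry that $e_{t+1}$ counts.

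### The expansions

The code of a permutation in $A(S;n)$ thus consists of the code $(e_1,\dots,e_m)$ of a permutation in $A(S\setminus\{m\};m)$, followed by any sequence
$$m\ge\lambda_1\ge\dots\ge\lambda_{n-m}\ge0\quad\text{with}\quad\lambda_1>e_m.\tag{4}$$

Cut the code after $\lambda_1$, and write $\lambda_1=m+1-k$. The first piece is enumerated by $b_k$. The rest is any weakly decreasing sequence of $n-m-1$ integers in $[0,m+1-k]$. This gives the first expansion.

Alternatively, cut after $\lambda_k$, where $k$ is the largest index with $\lambda_k\ge k$. The first piece is enumerated by $a_k$, because the condition defining $a_k$ says that $\pi_{m+k}\le m$, that is, $e_{m+k}\ge k$. The rest is any weakly decreasing sequence of $n-m-k$ integers in $[0,k]$. This gives the second expansion.

### Exchanging tails

Fix integers $\alpha<\beta$ and intervals $J_\alpha,\dots,J_{\beta-1}$. Call an integer sequence $(x_\alpha,\dots,x_\beta)$ *legal* if $x_{t+1}-x_t\in J_t$ for $\alpha\le t<\beta$. For a pair $(x,y)$ of legal sequences, call an index $p$ with $\alpha\le p<\beta$ *good* if both crossed differences $y_{p+1}-x_p$ and $x_{p+1}-y_p$ lie in $J_p$. To *switch* the pair is to exchange $x_t$ and $y_t$ for all $t$ after the last good index. The result is again a pair of legal sequences.

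**Lemma 4.** *On legal pairs with $x_\alpha\ge y_\alpha$ and $x_\beta\le y_\beta$, switching is well defined and injective. Moreover, $x_t\le y_t$ at every exchanged index $t$.*

*Proof.* Let $p<\beta$ be largest with $x_p\ge y_p$. Then $x_t\le y_t$ for all $t>p$. Both crossed differences at $p$ lie between $x_{p+1}-x_p$ and $y_{p+1}-y_p$, so $p$ is good. Hence the last good index $p^*$ exists and $p^*\ge p$, which gives the final assertion.

After switching, $p^*$ is still good, because its crossed differences are the original steps. At each later index the two crossed differences are merely interchanged. So $p^*$ is still the last good index, and switching again recovers $(x,y)$. ∎

### Strong $q$-log-concavity of $(b_k)$

Let $i\le j$, and let $e$ and $f$ be the codes of permutations in $A(S;m+1)$ ending in $j+1$ and $i-1$, respectively. Then $e_1=f_1=0$ and $e_{m+1}<f_{m+1}$. Take $J_t=[1,\infty)$ for $t\in S$, and $J_t=(-\infty,0]$ otherwise. By Lemma 4 we may switch the pair $(e+1,f)$, where $1$ is added to every entry of $e$. Call the result $(e'+1,f')$.

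At an exchanged index we have $e_t<f_t$ and $(e'_t,f'_t)=(f_t-1,e_t+1)$, so both new entries lie in $[e_t,f_t]$. All other entries are unchanged. Hence $e'$ and $f'$ are codes, and $|e'|+|f'|=|e|+|f|$. Being legal, they encode permutations in $A(S;m+1)$, and these end in $i$ and $j$.

We have injected the pairs counted by $b_{j+1}b_{i-1}$ into those counted by $b_ib_j$, preserving weight. This completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 3

Let $\Lambda(k,c)$ be the set of integer sequences $\lambda$ with $m\ge\lambda_1\ge\dots\ge\lambda_k\ge c$. By Section 3, $a_k$ is the sum of $q^{|e|+|\lambda|}$ over the pairs $(e,\lambda)$ in which $e$ is the code of a permutation in $A(S\setminus\{m\};m)$, $\lambda\in\Lambda(k,k)$, and $\lambda_1>e_m$. The only condition linking $e$ and $\lambda$ survives any increase of $\lambda_1$.

Since $a_0=0$, we may assume $2\le i\le j<m$. It therefore suffices to find an injection
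$$\Lambda(i-1,i-1)\times\Lambda(j+1,j+1)\to\Lambda(j,j)\times\Lambda(i,i)\tag{5}$$
that preserves the total sum and does not decrease the first entry of either component. The two codes $e$ can then be left unchanged.

**Lemma 5.** *Let $k,u\ge1$ and $v\ge0$, with $k+u\le l$ and $c+v\le d$. There is an injection*
$$\Lambda(k,c)\times\Lambda(l,d)\to\Lambda(l-u,d-v)\times\Lambda(k+u,c+v),\qquad(\lambda,\mu)\mapsto(\lambda',\mu'),$$
*with $\lambda'_1\ge\lambda_1$, $\mu'_1=\mu_1$ and $|\lambda'|+|\mu'|=|\lambda|+|\mu|-(l-k-u)v$.*

*Proof.* Form the weakly decreasing sequences
$$\begin{aligned}(x_u,\dots,x_{k+u+1})&=(m+v,\ \lambda_1+v,\dots,\lambda_k+v,\ c+v),\\ (y_0,\dots,y_{l+1})&=(m,\ \mu_1,\dots,\mu_l,\ d).\end{aligned}$$
We have $x_u\ge m\ge y_u$ and $x_{k+u+1}\le d\le y_{k+u+1}$. So Lemma 4 applies on the indices $u,\dots,k+u+1$, with every $J_t=(-\infty,0]$. Let $p$ be the last good index, and define $\lambda'$ and $\mu'$ by
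$$\begin{aligned}(x_u,\dots,x_p,\ y_{p+1},\dots,y_{l+1})&=(m+v,\ \lambda'_1+v,\dots,\lambda'_{l-u}+v,\ d),\\ (y_0,\dots,y_p,\ x_{p+1},\dots,x_{k+u+1})&=(m,\ \mu'_1,\dots,\mu'_{k+u},\ c+v).\end{aligned}$$
Both sequences are weakly decreasing, so $(\lambda',\mu')$ lies in the stated set. The map is injective by Lemma 4, since the entries of $y$ outside the common index range are simply carried along.

Comparing sums gives $|\lambda'|+(l-u)v+|\mu'|=|\lambda|+kv+|\mu|$. Since $p\ge u\ge1$, we have $\mu'_1=\mu_1$. Finally, $\lambda'_1=\lambda_1$ unless the index $u+1$ is exchanged. In that case Lemma 4 gives $\lambda'_1+v=y_{u+1}\ge x_{u+1}=\lambda_1+v$. ∎

Apply Lemma 5 first with $(u,v)=(j-i+2,\ j-i+1)$, and then with $(u,v)=(1,0)$:
$$\Lambda(i-1,i-1)\times\Lambda(j+1,j+1)\ \to\ \Lambda(i-1,i)\times\Lambda(j+1,j)\ \to\ \Lambda(j,j)\times\Lambda(i,i).$$
The hypotheses hold in both steps because $2\le i\le j$. The first step has $l-k-u=0$ and the second has $v=0$, so both preserve the total sum. Neither decreases a first entry. The composite is the required injection (5), and Theorem 3 follows. ∎

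## References

1. F. Bencs, *Some coefficient sequences related to the descent polynomial*, arXiv:1806.00689.
2. S. Billey, K. Burdzy and B. E. Sagan, *Permutations with given peak set*, J. Integer Seq. 16 (2013), Article 13.6.1.
3. L. M. Butler, *The $q$-log-concavity of $q$-binomial coefficients*, J. Combin. Theory Ser. A 54 (1990), 54–63.
4. A. Diaz-Lopez, P. E. Harris, E. Insko, M. Omar and B. E. Sagan, *Descent polynomials*, arXiv:1710.11033.
5. C. Gaetz and Y. Gao, *On $q$-analogs of descent and peak polynomials*, arXiv:1912.04933. Theorem numbers refer to the arXiv version.
6. I. Gessel and G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985), 300–321.
7. J. Lee, N. Lesnevich and M. Precup, *Restricted inversion polynomials*, arXiv:2511.05676.
8. J. Liang and B. E. Sagan, *Log-concavity and log-convexity via distributive lattices*, arXiv:2408.02782.
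9. M. Schocker, *The peak algebra of the symmetric group revisited*, arXiv:math/0209376.
10. R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.
11. J. R. Stembridge, *Enriched $P$-partitions*, Trans. Amer. Math. Soc. 349 (1997), 763–788.
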